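\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Riccati approach to nonlocal quasilinear inequalities with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion of Ghergu, Karageorgis and Singh for the existence of positive solutions to
$$
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}\geq (I_\alpha*u^p)u^q\quad\mbox{ in }\R^N\setminus\overline B_1 .
$$
All the necessary conditions follow from one first order differential inequality for the minimum of $u$ over spheres. We also correct the criterion in the case $\alpha=N-m$, $q=m-1$ with $\mu$ equal to the Hardy constant, where no solution exists.
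\end{abstract}

\section{Introduction and the main results}

The subject of this note is the inequality
\begin{equation}\label{main}
-\Delta_m u-\frac{\mu}{|x|^m}u^{m-1}\geq (I_\alpha*u^p)u^q\quad\mbox{ in }\Omega=\{x\in\R^N:|x|>1\},
\end{equation}
with $N\geq1$, $m>1$, $p>0$, $q,\mu\in\R$ and $0<\alpha<N$. These ranges are assumed everywhere below. Here $\Delta_mu={\rm div}(|\nabla u|^{m-2}\nabla u)$ and
$$
(I_\alpha*u^p)(x)=A_\alpha\int_\Omega\frac{u^p(y)}{|x-y|^{N-\alpha}}\,dy,
$$
where $A_\alpha>0$ is the normalising constant of the Riesz kernel. A \emph{positive solution} is a positive function $u\in W^{1,m}_{loc}(\Omega)\cap C(\Omega)$ for which $(I_\alpha*u^p)u^q\in L^1_{loc}(\Omega)$,
\begin{equation}\label{tail}
\int_\Omega\frac{u^p(y)}{1+|y|^{N-\alpha}}\,dy<\infty,
\end{equation}
and \eqref{main} holds weakly, against nonnegative test functions in $C_c^\infty(\Omega)$.

Let $C_H=|(N-m)/m|^m$ be the Hardy constant. Moroz and Van Schaftingen \cite{MV} determined when \eqref{main} is solvable for $m=2$ and $\mu<C_H$. Ghergu, Karageorgis and Singh treated quasilinear operators without potential in \cite{GKS0}, and the full problem in \cite{GKS}. Their answer involves the functions
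$$
\Phi(\beta)=|\beta|^{m-2}\beta,\qquad G(\beta)=-\Phi(\beta)\big((m-1)\beta+N-m\big).
$$
For $\mu\leq C_H$ we write $\beta^-\leq\beta^+$ for the roots of $G(\beta)=\mu$.

The first result is \cite[Theorem 1.1]{GKS}, with one correction which is explained in Remark \ref{corr}.

\begin{theorem}\label{t1}
For $N>m$, the following four conditions together are necessary and sufficient for \eqref{main} to admit a positive solution:
\begin{enumerate}
\item[\rm(i)] $\mu\leq C_H$;
\item[\rm(ii)] $p>\frac{\alpha}{|\beta^-|}$;
\item[\rm(iii)] $p+q>m-1+\frac{m+\alpha}{|\beta^-|}$;
\item[\rm(iv)] $\left\{
\begin{aligned}
&q>m-1-\tfrac{N-m-\alpha}{|\beta^-|}&&\mbox{ if }\alpha>N-m;\\
&q\geq m-1&&\mbox{ if }\alpha=N-m\mbox{ and }\mu<C_H;\\
&q>m-1&&\mbox{ if }\alpha=N-m\mbox{ and }\mu=C_H;\\
&q>m-1-\tfrac{N-m-\alpha}{N}\,p&&\mbox{ if }\alpha<N-m;\\
&q>m-1-\tfrac{N-m-\alpha}{|\beta^+|}&&\mbox{ if }\alpha<N-m\mbox{ and }\mu>0.
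\end{aligned}\right.$
\end{enumerate}
\end{theorem}

The same proof gives \cite[Theorem 1.2]{GKS}, which covers the remaining dimensions.

\begin{theorem}\label{t2}
For $1\leq N\leq m$, a positive solution of \eqref{main} exists exactly when $\mu<0$ and
$$
p>\frac{\alpha}{|\beta^-|},\qquad p+q>m-1+\frac{m+\alpha}{|\beta^-|},\qquad q>m-1-\frac{N-m-\alpha}{|\beta^-|}.
$$
\end{theorem}

\begin{remark}\label{corr}
For $\alpha=N-m$, the statement in \cite{GKS} (we refer throughout to the arXiv version) allows $q=m-1$ also when $\mu=C_H$. In that case it is false. Since $I_\alpha*u^p\geq c|x|^{-m}$ for large $|x|$, a solution would satisfy $-\Delta_mu\geq(C_H+c)|x|^{-m}u^{m-1}$ near infinity, and this is impossible; see Case 2 in the proof of Proposition \ref{nec}. For instance, the parameters
$$
N=3,\quad m=2,\quad\alpha=1,\quad\mu=\tfrac14,\quad p=7,\quad q=1
$$
meet all the conditions listed in \cite{GKS}, but admit no solution. The construction in \cite[Section 4.1, Case 2]{GKS} needs $(m-1)\beta^--m>\alpha-N+q\beta^-$, and here the two sides are equal. For all other parameters Theorem \ref{t1} coincides with the original statement.
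\end{remark}

The proof in \cite{GKS} is the only earlier one known to us. It combines test function estimates and several H\"older interpolations with three results of Liskevich, Lyakhova and Moroz \cite{LLM}: a Phragm\'en--Lindel\"of bound, a comparison principle in exterior domains, and the sharp Liouville theorem for the right-hand side $|x|^{-\sigma}u^q$, critical cases included. Those results rest in turn on Picone's identity, an improved Hardy inequality and barriers obtained by a generalised Pr\"ufer transformation.

None of these tools is needed here. Using only the monotonicity of $\xi\mapsto|\xi|^{m-2}\xi$, we show that the logarithmic slope $b$ of $\min_{|x|=r}u$, as a function of $\log r$, satisfies
$$
\Phi(b)'\leq G(b)-\mu-W,
$$
where $W>0$ comes from the nonlocal term. This forces $W$ to be bounded. If $W$ also stays away from zero, then $\mu$ may be increased, which pushes $b$ strictly inside $(\beta^-,\beta^+)$. Together with \eqref{tail}, these facts give every condition except the last line of (iv), which takes one further monotone quantity. Critical and noncritical exponents are handled together. For sufficiency we use one explicit function when $\mu<C_H$ and one when $\mu=C_H$, with no logarithmic expansions. The method depends on rotation invariance, so it does not cover the separate results of \cite[Section 3]{GKS} on general weakly coercive operators.

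Several ingredients are borrowed. Minima over spheres and Hadamard's three spheres theorem are familiar tools for Liouville theorems \cite{BD,AS}, and a reduction of exterior problems to radial ones appears in \cite{AGQ}. Lemma \ref{lmin} is a result of this type, and its second step is the chord argument for generalised convex functions \cite{Be}. The Riccati substitution is classical for half-linear equations \cite{DR}. For radial solutions of local equations, $b$ and $W$ are phase plane variables of the kind used in \cite{BG} and by Le \cite{Le}. When $N>m$, $0<\mu<C_H$ and $q>m-1$, the latter paper proves the radial, local counterparts of our bounds on $b$ and $W$, as well as nonexistence up to the Serrin exponent. It also contains a first integral akin to our monotone quantity. The idea of absorbing the nonlinearity into the Hardy term is taken from \cite{LLM}. The estimates of the convolution, the use of the divergence of $\int u^p$ on a critical line, and the power solutions follow \cite{MV,GKS}.

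Section 2 contains three elementary lemmas. The necessary conditions are derived in Section 3. In Section 4 we construct solutions and deduce the two theorems.

\section{Preliminary results}

We use $c,C$ for positive constants which may change from line to line. In terms of $z=\Phi(\beta)$, the function $G$ is of class $C^1$, with
\begin{equation}\label{Gz}
G=-(m-1)|z|^{\frac m{m-1}}-(N-m)z,\qquad \frac{dG}{dz}=-(m\beta+N-m).
\end{equation}
Put $\beta_*=(m-N)/m$. Then $G$ increases strictly from $-\infty$ to $G(\beta_*)=C_H$ on $(-\infty,\beta_*]$ and decreases strictly to $-\infty$ afterwards. For $\nu\leq C_H$ the roots of $G=\nu$ therefore satisfy $\beta^-(\nu)\leq\beta_*\leq\beta^+(\nu)$, and both move strictly towards $\beta_*$ as $\nu$ grows. We keep the notation $\beta^\pm=\beta^\pm(\mu)$.

The derivative of a minimum may jump downwards. To allow for this, call a function $h$ on an interval \emph{upper Lipschitz} if on each compact subinterval $h(t)-Kt$ is nonincreasing for some $K$. By Lebesgue's theorem on monotone functions, $h$ is then differentiable a.e.\ and
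$$
h(t)-h(s)\leq\int_s^th'\quad\mbox{ for }s<t.
$$
Thus upper bounds for $h'$ can be integrated as usual. The class is stable under sums, under multiplication by positive locally Lipschitz functions, and under $h\mapsto\chi\circ h$ with $\chi$ nondecreasing and locally Lipschitz. All differential inequalities in one variable are meant almost everywhere.

Our first lemma says that the minimum over spheres is a radial supersolution.

\begin{lemma}\label{lmin}
Let $u\in W^{1,m}_{loc}\cap C$ satisfy $-\Delta_mu\geq f$ weakly in $\{|x|>R\}$, where $R>0$ and $f$ is continuous. Set $M(r)=\min_{|x|=r}u$, and let $g\in C(R,\infty)$ be such that
$$
f(x)>g(|x|)\quad\mbox{ whenever }u(x)=M(|x|).
$$
Then $M$ is locally Lipschitz and has a right derivative $M'$ at every point. Moreover, $r^{N-1}\Phi(M')$ is upper Lipschitz and $\big(r^{N-1}\Phi(M')\big)'\leq-r^{N-1}g$.
\end{lemma}

\begin{proof}
Let $P$ be a primitive of $r^{N-1}g$ and put $\psi(r,\lambda)=\Phi^{-1}\big(r^{1-N}(\lambda-P(r))\big)$. This function is continuous, and increases strictly from $-\infty$ to $\infty$ with $\lambda$. So for $R<r_1<r_2$ there is a unique $\Lambda=\Lambda(r_1,r_2)$ such that
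$$
w(r)=M(r_1)+\int_{r_1}^r\psi(s,\Lambda)\,ds
$$
satisfies $w(r_2)=M(r_2)$. Regarded as a radial function, $w$ solves $-\Delta_mw=g$.

\smallskip
\noindent{\bf Step 1:} $w\leq M$ on $[r_1,r_2]$. Otherwise $w-u$ has a maximum $d>0$ on the closure of $S=\{r_1<|x|<r_2\}$. Every maximum point lies in $S$ and, as $w$ is radial, minimises $u$ on its sphere. Hence $f>g$ at all such points. By compactness, for small $\eps>0$ the function $\varphi=(w-u-d+\eps)^+$ on $S$ has compact support in $S\cap\{f>g\}$. By mollification it is an admissible test function, and we reach the contradiction
$$
0<\int_S(f-g)\varphi\leq\int_{\{\varphi>0\}}\big(|\nabla u|^{m-2}\nabla u-|\nabla w|^{m-2}\nabla w\big)\cdot(\nabla w-\nabla u)\leq0.
$$

\noindent{\bf Step 2:} We now argue as for the chords of a concave function. Step 1 and the monotonicity of $\psi$ give
$$
\Lambda(r_1,r)\geq\Lambda(r_1,r_2)\geq\Lambda(r,r_2)\quad\mbox{ for }r_1<r<r_2 .
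$$
So $\Lambda$ is nonincreasing in each variable. Hence it is bounded when $r_1,r_2$ stay in a compact subset of $(R,\infty)$, and $\lambda(r)=\lim_{s\downarrow r}\Lambda(r,s)$ exists and is nonincreasing. The difference quotient of $M$ over $[r_1,r_2]$ is the mean of $\psi(\cdot,\Lambda(r_1,r_2))$ on that interval. Therefore $M$ is locally Lipschitz and $M'(r)=\psi(r,\lambda(r))$. In other words $r^{N-1}\Phi(M')=\lambda-P$, which proves the lemma.
\end{proof}

Next we record the behaviour of global solutions of a Riccati inequality.

\begin{lemma}\label{lric}
Let $\nu\in\R$ and $b:[T,\infty)\to\R$. Suppose that $z=\Phi(b)$ is upper Lipschitz and $z'\leq G(b)-\nu$. Then $\nu\leq C_H$ and $b\geq\beta^-(\nu)$. Furthermore, $\max\{b,\beta^+(\nu)\}$ is nonincreasing and tends to $\beta^+(\nu)$.
\end{lemma}

\begin{proof}
Assume first that $\nu\leq C_H$. Since $z'<0$ where $b\notin[\beta^-(\nu),\beta^+(\nu)]$, the truncations $\max\{z,\Phi(\beta^+(\nu))\}$ and $\min\{z,\Phi(\beta^-(\nu))\}$ have nonpositive derivatives, and so are nonincreasing. If the first one had a limit above $\Phi(\beta^+(\nu))$, then $z$ would be bounded below while $z'\leq-c$, which is absurd.

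If $b(s)<\beta^-(\nu)$ for some $s$, the second truncation shows that $b\leq b(s)$ on $[s,\infty)$. In this situation, and also when $\nu>C_H$, formula \eqref{Gz} gives $z'\leq-c(1+|z|^{m/(m-1)})$ for large $t$. The bounded upper Lipschitz function $\int_0^{z(t)}(1+|\xi|^{m/(m-1)})^{-1}d\xi$ then has derivative at most $-c$ on a half-line, which is again absurd.
\end{proof}

The last lemma is used only to construct solutions.

\begin{lemma}\label{lriesz}
If $\theta<-\alpha$ and $r=|x|>1$, then
$$
\int_\Omega\frac{|y|^\theta}{|x-y|^{N-\alpha}}\,dy\leq Cr^{\alpha-N}\int_1^{2r}s^{N-1+\theta}\,ds.
$$
\end{lemma}

\begin{proof}
Where $|y|<r/2$, use $|x-y|\geq r/2$. The integral over $\{|y|\geq r/2\}$ converges. By scaling it is a constant multiple of $r^{\alpha+\theta}$, and hence of $r^{\alpha-N}\int_r^{2r}s^{N-1+\theta}ds$.
\end{proof}

\section{Non-existence results}

From now on we abbreviate
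$$
k=q-m+1,\qquad\delta=N-m-\alpha .
$$
Let $u$ be a positive solution of \eqref{main}. The function $M(r)=\min_{|x|=r}u$ is positive and continuous. With $r=e^t$, $t>1$, define
$$
v(t)=\log M(e^t),\qquad F(t)=\int_1^te^{Ns+pv(s)}\,ds .
$$
For $|x|=r$ we have
\begin{equation}\label{conv}
(I_\alpha*u^p)(x)\geq A_\alpha(2r)^{\alpha-N}\int_{e<|y|<r}M(|y|)^p\,dy=2c_0\,r^{\alpha-N}F(t),
\end{equation}
where $c_0=c_0(N,\alpha)>0$. Finally, put
$$
W(t)=c_0F(t)\,e^{-\delta t+kv(t)} .
$$
The following lemma collects our a priori estimates.

\begin{lemma}\label{lapr}
The function $v$ is locally Lipschitz with right derivative $b$, the function $z=\Phi(b)$ is upper Lipschitz, and
\begin{equation}\label{ric}
z'\leq G(b)-\mu-W\quad\mbox{ on }(1,\infty).
\end{equation}
Consequently:
\begin{enumerate}
\item[\rm(i)] $\mu\leq C_H$, and $\beta^-\leq b\leq C$ on $[2,\infty)$.
\item[\rm(ii)] On $[3,\infty)$, $W$ is bounded and
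\begin{equation}\label{low}
W\geq ce^{-\delta t+kv},\qquad W\geq ce^{(m+\alpha)t+(p+k)v}.
\end{equation}
\item[\rm(iii)] If $\inf_{t\geq3}W>0$, then $\mu<C_H$, and there is $\eps>0$ with $\beta^-+\eps\leq b\leq\beta^+-\eps$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{conv}, we may apply Lemma \ref{lmin} with $R=e$ and
$$
f=\mu r^{-m}u^{m-1}+2c_0r^{\alpha-N}Fu^q,\qquad g=(\mu+W)r^{-m}M^{m-1}.
$$
Indeed, where $u=M$ we have $f=(\mu+2W)r^{-m}M^{m-1}>g$, whatever the signs of $\mu$ and $q$. Thus $b=rM'/M$, and
$$
z=e^{(m-N)t-(m-1)v}\cdot r^{N-1}\Phi(M')
$$
is upper Lipschitz. Differentiating in $t$ gives
\begin{equation}\label{comp}
z'\leq\big(m-N-(m-1)b\big)z-r^mM^{1-m}g=G(b)-\mu-W .
\end{equation}
Parts (i) and (iii) follow from Lemma \ref{lric} with $\nu=\mu$ and $\nu=\mu+\inf_{t\geq3}W$, respectively.

To prove (ii), let $t\geq3$. Since $b$ is bounded and $F$ increases, we have $W\geq cW(t)$ on $[t,t+1]$. So \eqref{ric} yields
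$$
cW(t)\leq z(t)-z(t+1)+\int_t^{t+1}\big(G(b)-\mu\big)\leq C .
$$
The bounds \eqref{low} follow from $F(t)\geq F(3)$ and $F(t)\geq\int_{t-1}^te^{Ns+pv(s)}ds\geq ce^{Nt+pv(t)}$.
\end{proof}

We can now read off the restrictions on the parameters, in all dimensions at once.

\begin{proposition}\label{nec}
Inequality \eqref{main} has no positive solution unless
\begin{enumerate}
\item[\rm(a)] $\mu\leq C_H$ and $\alpha+p\beta^-<0$;
\item[\rm(b)] $m+\alpha+(p+k)\beta^-<0$;
\item[\rm(c)] $\left\{
\begin{aligned}
&k\beta^-<\delta&&\mbox{ if }k>0;\\
&\delta\geq0,\mbox{ and }\delta>0\mbox{ when }\mu=C_H,&&\mbox{ if }k=0;\\
&\delta/k<\min\{-N/p,\,\beta^+\}&&\mbox{ if }k<0.
\end{aligned}\right.$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u$ be a positive solution. We keep the notation above and work on $[3,\infty)$.

(a) Condition \eqref{tail} implies $\int_3^\infty e^{\alpha t+pv}dt<\infty$, while $\mu\leq C_H$ and $v\geq\beta^-t-C$ by Lemma \ref{lapr}(i). Hence $\alpha+p\beta^-<0$.

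(b) We first observe that
\begin{equation}\label{obs}
W\geq ce^{\sigma t+\ell v}\ \mbox{ with }\ell>0\quad\Longrightarrow\quad\sigma+\ell\beta^-<0 .
\end{equation}
Indeed, if $\sigma+\ell\beta^-\geq0$, then $\sigma t+\ell v$ is nondecreasing, so $\inf W>0$. By Lemma \ref{lapr}(iii) the derivative of $\sigma t+\ell v$ is then at least $\ell\eps$ for large $t$, contrary to the boundedness of $W$.

The convergence of the integral in (a) shows that $v\leq0$ along a sequence $t_j\to\infty$. As $W$ is bounded, the second estimate in \eqref{low} forces $p+k>0$. Applying \eqref{obs} to that estimate gives (b).

(c) We distinguish the three signs of $k$.

\smallskip
\noindent{\bf Case 1:} $k>0$. Apply \eqref{obs} to the first estimate in \eqref{low}.

\smallskip
\noindent{\bf Case 2:} $k=0$. Here $ce^{-\delta t}\leq W\leq C$, so $\delta\geq0$. If $\delta=0$, Lemma \ref{lapr}(iii) gives $\mu<C_H$.

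\smallskip
\noindent{\bf Case 3:} $k<0$. Put $\gamma=\delta/k$ and $\eta=v-\gamma t$. Then $W=c_0Fe^{k\eta}$, and \eqref{low} becomes
\begin{equation}\label{low2}
W\geq ce^{k\eta},\qquad W\geq ce^{(N+p\gamma)t+(p+k)\eta}.
\end{equation}
By the first estimate, $\eta$ is bounded below. If $N+p\gamma\geq0$, the second one bounds $\eta$ from above as well. But then $F'=e^{(N+p\gamma)t+p\eta}\geq c$ and $W\geq cF\to\infty$, which is false. Hence $\gamma<-N/p$.

It remains to exclude $\gamma\geq\beta^+$. We claim that in this case $\eta$ is bounded above. If $b(s)\leq\gamma$ for some $s$, then $\eta'=b-\gamma\leq0$ on $[s,\infty)$ by Lemma \ref{lric}, and the claim holds. Otherwise the same lemma gives $b\to\beta^+$, so that $\gamma<b<0$ for large $t$. For such $t$,
$$
mb+N-m\geq\delta-kb=-k\eta'\geq0 .
$$
Indeed, the difference of the first two expressions is affine in $b$, and it equals $m(\gamma-\beta_*)\geq0$ at $b=\gamma$ and $\alpha$ at $b=0$. By \eqref{Gz}, $H=\mu-G(b)$ is a positive, increasing $C^1$ function of $z$ in this range, so it is upper Lipschitz in $t$. Since $z'\leq-(H+ce^{k\eta})$ by \eqref{ric} and \eqref{low2}, we obtain
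$$
H'=(mb+N-m)z'\leq k\eta'\big(H+ce^{k\eta}\big),\quad\mbox{ that is, }\quad\big(e^{-k\eta}H+c|k|\eta\big)'\leq0 .
$$
As $H>0$, the claim follows.

The claim and \eqref{low2} give $\inf W>0$. By Lemma \ref{lapr}(iii), $\eta'\leq\beta^+-\eps-\gamma\leq-\eps$ for large $t$. This is impossible because $\eta$ is bounded below.
\end{proof}

\section{Proof of the main results}

We begin with the converse of Proposition \ref{nec}.

\begin{proposition}\label{suf}
If {\rm(a)--(c)} hold, then \eqref{main} has a smooth radial positive solution.
\end{proposition}

\begin{proof}
By (a) and (b) we have $\beta^-<0$ and $p+k>0$. Let $U(r)$ be smooth and positive with $b=rU'/U<0$. The computation in \eqref{comp} gives
$$
-\Delta_mU-\frac{\mu}{r^m}U^{m-1}=\frac{U^{m-1}}{r^m}\,D,\qquad D=G(b)-\mu-r\frac{d}{dr}\Phi(b).
$$
So, for $\kappa>0$, the function $\kappa U$ satisfies \eqref{main} when $D\geq\kappa^{p+k}Q$, where $Q=r^m(I_\alpha*U^p)U^k$. As $\kappa$ may be taken small, it is enough to achieve $D\geq cQ$ for $r>1$.

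We shall choose $U$ comparable to $r^\gamma$ with $\alpha+p\gamma<0$. Then \eqref{tail} holds, and Lemma \ref{lriesz} gives
\begin{equation}\label{Q}
Q\leq\begin{cases}Cr^{\rho}&\mbox{if }p\gamma\neq-N,\\ Cr^\rho\log(2r)&\mbox{if }p\gamma=-N,\end{cases}
\qquad\rho=\max\{k\gamma-\delta,\ m+\alpha+(p+k)\gamma\}.
\end{equation}

\noindent{\bf Case 1:} $\mu<C_H$. Let $\gamma_0=\beta^-$ if $k\geq0$ and $\gamma_0=\max\{\beta^-,\delta/k\}$ if $k<0$. Then
$$
\gamma_0<\beta^+,\qquad\alpha+p\gamma_0<0,\qquad m+\alpha+(p+k)\gamma_0<0 .
$$
For $\gamma_0=\beta^-$ this follows from $\mu<C_H$, (a) and (b). For $\gamma_0=\delta/k$ it follows from (c), because $\alpha<N$ and the last expression equals $N+p\gamma_0$. Take $\gamma$ slightly larger than $\gamma_0$. The three inequalities persist and $p\gamma\neq-N$. Also $k\gamma\leq\delta$, by (c) if $k\geq0$ and by the choice of $\gamma_0$ if $k<0$. Thus, for $U=r^\gamma$, the function $Q$ is bounded, while $D=G(\gamma)-\mu$ is a positive constant.

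\smallskip
\noindent{\bf Case 2:} $\mu=C_H$. Take $\gamma=\beta_*=\beta^\pm<0$. Then $\alpha+p\gamma<0$ and $\rho<0$ by (a)--(c). For small $\eps>0$ let
$$
U=r^\gamma\exp(-\eps r^{-\eps}),\quad\mbox{ so that }\quad b=\gamma+\eps^2r^{-\eps}.
$$
Near $\gamma$ the functions $\Phi$ and $G$ are smooth, with $\Phi'(\gamma)>0$, $G(\gamma)=\mu$ and $G'(\gamma)=0$. Hence, with $c$ and $C$ independent of $\eps$,
$$
D\geq c\eps^3r^{-\eps}-C\eps^4r^{-2\eps}\geq\tfrac c2\,\eps^3r^{-\eps}\quad\mbox{ for all }r>1,
$$
once $\eps$ is small. If in addition $\eps<|\rho|$, then $Q/D$ is bounded by \eqref{Q}.
\end{proof}

Thus (a)--(c) characterise the solvability of \eqref{main}, and we only have to rewrite them.

\subsection{Proof of Theorem \ref{t1}}

For $N>m$ and $\mu\leq C_H$ we have $\beta^-\leq\beta_*<0$, so (a) and (b) amount to (i)--(iii). We check that (c) amounts to (iv). Note that (c) allows $k<0$ only when $\delta>0$.

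If $\delta<0$, then (c) reduces to $k\beta^-<\delta$, since this inequality already forces $k>0$. This is the first line of (iv). If $\delta=0$, then (c) says that $k\geq0$, with strict inequality when $\mu=C_H$. These are the second and third lines.

If $\delta>0$, then (c) and (iv) both hold for every $k\geq0$, so let $k<0$. The inequality $\delta/k<-N/p$ means $k>-\delta p/N$, which is the fourth line. Since $G(0)=0$, we have $\beta^+\geq0$ for $\mu\leq0$ and $\beta^+<0$ for $\mu>0$. So $\delta/k<\beta^+$ is automatic for $\mu\leq0$, and for $\mu>0$ it means $k>-\delta/|\beta^+|$, which is the fifth line. \qed

\subsection{Proof of Theorem \ref{t2}}

For $N\leq m$ we have $\beta_*\geq0$. As $G(0)=0$, the root $\beta^-$ exists and is negative exactly when $\mu<0$. Hence (a) and (b) are equivalent to $\mu<0$ together with the first two inequalities of the theorem. Since $\delta<0$, condition (c) again reduces to $k\beta^-<\delta$, which is the third. \qed

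\end{document}
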